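# Multiplicative bijections of regular function algebras, and the Fourier transform on $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan, Faifman and Milman proved that multiplicative bijections of $C^k$, $C^k_c$ ($k\ge1$) and the Schwartz space are changes of variable, up to conjugation. We prove a structure theorem for a general class of function algebras with cutoff functions, which contains their theorem. It gives a characterization of the Fourier transform on $L^1(\mathbb R^n)$ up to conjugation and an *affine* map, with no linearity or continuity assumed. It also gives a sharp smoothness threshold: all multiplicative bijections of the complex Sobolev algebra $W^{s,r}(\mathbb R^n)$, $1<r<\infty$, $s>n/r$, are real-linear if and only if $s\ge 1+1/r$.

## 1. Introduction

A map $T$ is *multiplicative* if $T(fg)=Tf\cdot Tg$. Linearity and continuity are never assumed. A bijection from functions on $X$ to functions on $Y$ is *standard* if, for some homeomorphism $\tau:Y\to X$, it is given by $f\circ\tau$ on a fixed clopen subset of $Y$ and by $\overline{f\circ\tau}$ on the complement.

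### Known results

Milgram [Mi] described the multiplicative bijections of real $C(X)$, where a variable exponent appears. Multiplicative bijections are known to be standard for:

- real $C^k(M)$, $1\le k<\infty$ (Mrčun and Šemrl [MS]);
- real $C^\infty(M)$, and real Lipschitz functions on complete metric spaces without isolated points (F. and J. Cabello Sánchez [CC1, CC2]);
- real or complex $C^k(M)$ and $C^k_c(M)$, $1\le k\le\infty$, and $\mathcal S(\mathbb R^n)$ (Artstein-Avidan, Faifman and Milman [AFM]).

The paper [AFM] also treats complex continuous functions, and characterizes the Fourier transform on $\mathcal S$ up to conjugation and a diffeomorphism. König and Milman [KM] showed that approximate multiplicativity suffices. On $L^1$, Jaming [J] characterized the Fourier transform among *continuous linear* maps.

### Setting

Throughout, $X$ and $Y$ are locally compact metrizable spaces without isolated points. A *local algebra* on $X$ is a unital, conjugation-closed subalgebra $\mathcal A\subset C(X,\mathbb C)$ with three properties.

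- **(A1)** A function that agrees near each point with some member of $\mathcal A$ belongs to $\mathcal A$.
- **(A2)** For $K$ compact and $U\supset K$ open, there is a *cutoff* $\phi\in\mathcal A$: it has compact support in $U$, $0\le\phi\le1$, and $\phi=1$ near $K$.
- **(A3)** If $f\in\mathcal A$ and $F$ is holomorphic near $f(X)$, then $F\circ f\in\mathcal A$.

Write $\mathcal A_c$, $\mathcal A_K$ and $\mathfrak m_y$ for the members with compact support, with support in $K$, and vanishing at $y$. We say that $\mathcal A$ is:

- of *Fréchet type* if each $\mathcal A_K$, $K$ compact, has a Fréchet space topology with continuous point evaluations;
- *admissible* if each $f\in\mathcal A_c$ lies in some local algebra $\mathcal A'\subset\mathcal A$ of Fréchet type;
- of *finite order* if it is of Fréchet type, and every linear functional that is continuous on each $\mathcal A_K$ and depends only on germs at a point $y$ vanishes on some power of $\mathfrak m_y$.

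A *complex $\mathcal A$-semigroup* is a multiplicatively closed set $A$ such that either $A=\mathcal A$ or $\mathcal A_c\subset A\subset\mathcal A\cap C_0(X)$. *Real $\mathcal A$-semigroups* are defined in the same way, using only the real-valued members of $\mathcal A$.

By a *regular Banach function algebra* we mean a regular, semisimple, conjugation-closed commutative Banach algebra $E$ of functions on its Gelfand spectrum $X$. Let $E_{\rm loc}$ be the set of functions that belong locally to $E$. By standard Gelfand theory, $E_{\rm loc}$ is a local algebra of Fréchet type, and its compactly supported members lie in $E$. (To get $0\le\phi\le1$, replace $\phi$ by $\sin^2(\frac\pi2\operatorname{Re}\phi)$.) Thus $E$ is an $E_{\rm loc}$-semigroup.

### New results

**Theorem 1.** *Let $\mathcal A,\mathcal B$ be admissible algebras on $X,Y$. Let $A$ be an $\mathcal A$-semigroup and $B$ a $\mathcal B$-semigroup, both real or both complex. Let $T:A\to B$ be a multiplicative bijection. Then there are a homeomorphism $\tau:Y\to X$ and a strictly positive $p\in\mathcal B$ such that*
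$$\mathcal B=\{f\circ\tau:f\in\mathcal A\},\qquad |Tf|=|f\circ\tau|^p\quad(f\in A).\tag{1}$$
*Suppose also that one of the following holds:*

- **(R)** *the semigroups are real;*
- **(F)** *$\mathcal A$ has finite order;*
- **(S)** *$X$ is a $C^1$ manifold and $\mathcal A\subset C^1(X)$.*

*Then there are a real $t\in\mathcal B$ and a locally constant $m:Y\to\{\pm1\}$ such that*
$$Tf=|f\circ\tau|^{\,p+it}\Big(\frac{f\circ\tau}{|f\circ\tau|}\Big)^{m},\tag{2}$$
*with value $0$ where $f\circ\tau=0$. In case (R), $t=0$.*

**Theorem 2.** *Let $T$ be as in Theorem 1.*

*(a) Under (S), $T$ is standard.*

*(b) Let $\mathcal A=E_{\rm loc}$ for a regular Banach function algebra $E$. Then $p\equiv1$, unless $E\supset C_c(U)$ for some nonempty open $U$.*

*(c) Let $\mathcal A=E_{\rm loc}$ with $E$ separable, and let $T$ be nonstandard and of the form (2). Then there is a compact $K\subset X$ with nonempty interior such that $(F\circ u)|_K\in E|_K$ for all real $u\in E$ and all $F\in C_c^\infty(\mathbb R)$.*

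Part (b) is sharp. If $E\supset C_c(U)$, then $f\mapsto f|f|^{q}$ is a multiplicative bijection of $E$ for every $0\le q\in C_c(U)$. Hence *all multiplicative bijections of the real part of $E$ are linear if and only if $E$ contains no $C_c(U)$ with $U\neq\emptyset$.*

Taking $\mathcal A=\mathcal B=C^k(M)$ recovers the classification theorems of [AFM], with conjugation chosen on each component. Indeed, (1) makes $\tau$ a $C^k$ diffeomorphism, and $C(M)$ has finite order.

Part (a) also covers the Gevrey classes $G^\sigma(\mathbb R^n)$, $\sigma>1$, and the Gelfand–Shilov spaces $S^\sigma_\sigma$, although these carry local operators of infinite order. The class $G^\sigma$ is admissible because each compactly supported member lies in a regular Beurling algebra $\mathcal FL^1(e^{\lambda|\xi|^{1/\sigma}})\subset G^\sigma$ for some $\lambda>0$.

**Corollary 3 (Fourier transform).** *Let $G,H$ be nondiscrete second countable locally compact groups. Every multiplicative bijection between the Fourier algebras $A(G)$ and $A(H)$ is standard.*

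*If $T:L^1(\mathbb R^n)\to A(\mathbb R^n)=\mathcal FL^1(\mathbb R^n)$ is any bijection with $T(f*g)=Tf\cdot Tg$, then there are $Q\in GL_n(\mathbb R)$ and $b\in\mathbb R^n$ such that*
$$Tf(\xi)=\hat f(Q\xi+b)\ \text{ for all }f,\qquad\text{or}\qquad Tf(\xi)=\overline{\hat f(Q\xi+b)}\ \text{ for all }f.$$

**Corollary 4 (sharp threshold).** *Let $1<r<\infty$ and $s>n/r$. Every multiplicative bijection of the real Sobolev–Slobodeckij algebra $W^{s,r}(\mathbb R^n)$ is standard. Every multiplicative bijection of the complex algebra has the form (2) with $p\equiv1$. All of them are standard if and only if $s\ge1+1/r$.*

**Corollary 5 (Lipschitz and Hölder algebras).** *Let $X,Y$ be compact metric spaces without isolated points. The multiplicative bijections $\operatorname{Lip}(X,\mathbb C)\to\operatorname{Lip}(Y,\mathbb C)$ are exactly the maps (2) with $\tau$ bi-Lipschitz, $p\equiv1$, and $t$ an arbitrary real Lipschitz function.*

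So the linearity theorem of [CC2] fails for complex scalars. I do not know whether (F) and (S) can be dropped from the complex case of (2).

The main new idea is to evaluate $T(z+h)$ at a zero of $h$ and let the complex constant $z$ tend to $0$. Any dependence of $T$ on more than point values produces an entire function of $1/z$, and Liouville's theorem controls it. This replaces the jets, Whitney extension and Peetre's theorem used in [AFM].

## 2. Localization

This section is a variant of the constructions of Milgram [Mi] and Mrčun [Mr].

**Compact supports.** An element $f\in A$ has compact support if and only if both of the following hold:

1. $fg=f$ for some $g\in A$.
2. There is no sequence $g_n\in A$, with all $fg_n\ne0$, such that for every sequence $h_n\in A$ some $h\in A$ satisfies $hg_n=h_ng_n$ for all $n$.

Suppose the support is compact. A cutoff gives condition 1. Given $g_n$ as in condition 2, choose $x_n$ with $(fg_n)(x_n)\neq0$ and $h_n$ with $h_n(x_n)=n$. Then $h$ would be unbounded on $\operatorname{supp}f$.

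Suppose the support is not compact. If $A\subset C_0(X)$, condition 1 fails. Otherwise $A$ is all of $\mathcal A$, or all of its real part. Choose points $x_n$ with $f(x_n)\ne0$ that have disjoint compact neighbourhoods $N_n$ forming a locally finite family. Take cutoffs $g_n,\phi_n$ supported in $N_n$, with $g_n(x_n)=1$ and $\phi_ng_n=g_n$. Then $h=\sum\phi_nh_n$ shows that condition 2 fails.

Both conditions are semigroup properties, so $T$ and $T^{-1}$ preserve compactness of supports.

**Points.** Call a nonempty set $\mathcal F$ of nonzero compactly supported elements a *filter* if for all $f,g\in\mathcal F$ there is $h\in\mathcal F$ with $hf=hg=h$. The compactly supported elements equal to $1$ near $x$ form a filter $\mathcal F_x$.

In any filter the supports have the finite intersection property, so they share a point $x$. The relation $hf=h$ shows first that every member equals $1$ at $x$, and then that every member equals $1$ near $x$. Hence the maximal filters are exactly the $\mathcal F_x$.

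Therefore $T\mathcal F_{\tau(y)}=\mathcal F_y$ for a bijection $\tau:Y\to X$. The sets $\{x:f\in\mathcal F_x\}$ form a base of the topology, so $\tau$ is a homeomorphism. **From now on we identify $Y$ with $X$ through $\tau$.**

We have $f=g$ near $y$ if and only if $fh=gh$ for some $h\in\mathcal F_y$. So $T$ induces isomorphisms of the monoids of germs. By (A1) and (A2), it extends to a multiplicative bijection $\mathcal A\to\mathcal B$, or between the real parts, still denoted by $T$. Clearly $T1=1$.

Given $f\in\mathcal A$, $y\in X$ and $\varepsilon>0$, a cutoff $\phi$ at $y$ with small support gives
$$h=\phi\cdot(f-f(y)),\qquad \|h\|_\infty<\varepsilon,\qquad f=f(y)+h\text{ near }y.\tag{3}$$
So by (A3), $F\circ f$ defines a germ of $\mathcal A$ at $y$ whenever $F$ is holomorphic near $f(y)$. In particular, a germ is invertible exactly when its value is nonzero. Hence $f$ and $Tf$ have the same zeros.

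## 3. Three lemmas on local maps

Let $\mathcal A$ be admissible and $U\subset X$ open. A map $\Phi:\mathcal A\to C(U)$ is *local* if $\Phi f(y)$ depends only on the germ of $f$ at $y$.

If $\mathcal A$ is of Fréchet type, the closed graph theorem shows that inclusions and multiplications by cutoffs are continuous between the spaces $\mathcal A_K$. Using a complete invariant metric on $\mathcal A_K$, we obtain:

**(Σ)** If $N_1,N_2,\dots$ are disjoint compact subsets of a compact set $K$, there are open neighbourhoods $W_n$ of $0$ in $\mathcal A_{N_n}$ such that $\sum u_n\in\mathcal A$ whenever $u_n\in W_n$ for all $n$.

The first lemma adapts the gliding hump argument of [AFM, Appendix A].

**Lemma 6.** *Let $\chi:\mathcal A\to C(U)$ be local, with $\chi(0)=1$ and $\chi(u+v)=\chi(u)\chi(v)$. Then $\chi(u)=e^{Lu}$ for a unique real-linear local map $L:\mathcal A\to C(U)$. If $\mathcal A$ is of Fréchet type, each $u\mapsto Lu(y)$ is continuous on each $\mathcal A_K$.*

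*Proof.* First let $\mathcal A$ be of Fréchet type, and put $\chi_y(u)=\chi(u)(y)$. Call $y$ *bad* if $\chi_y$ is discontinuous on some $\mathcal A_K$. By locality, it is then discontinuous on $\mathcal A_N$ for every compact neighbourhood $N$ of $y$.

If $|\chi_y-1|<1/2$ on a balanced neighbourhood $W$ of $0$, then $|\operatorname{Log}\chi_y|\le 1/k$ on $W/k$, so $\chi_y$ is continuous. Thus at a bad point, every neighbourhood of $0$ in $\mathcal A_N$ contains some $u$ with $|\chi_y(u)-1|\ge1/2$.

Suppose distinct bad points $y_n\ne y$ converge to $y\in U$. Choose disjoint compact neighbourhoods $N_n$ of $y_n$ inside one compact set, and $u_n\in W_n$ with $|\chi_{y_n}(u_n)-1|\ge1/2$. Put $u=\sum u_{2n}$. The continuous function $\chi(u)$ equals $1$ at each $y_{2n+1}$ and stays away from $1$ at the points $y_{2n}$. This is impossible.

Since $X$ has no isolated points, every $y\in U$ is therefore a limit of points $y_n$ that are not bad. On $\mathcal A_K$, the map $\chi_y$ is the pointwise limit of the continuous maps $\chi_{y_n}$. By Baire's theorem it has a point of continuity. Being a homomorphism, it is continuous.

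For general admissible $\mathcal A$, apply this to a subalgebra of Fréchet type containing $\phi u$, where $\phi$ is a cutoff at $y$. It follows that $s\mapsto\chi_y(su)$ is continuous on $\mathbb R$, so it equals $e^{sLu(y)}$ for a unique number $Lu(y)$. Uniqueness makes $L$ real-linear and local.

If $e^{sa_n}\to e^{sa}$ for all real $s$, then $a_n\to a$: take moduli for the real parts, and apply Lévy's continuity theorem to point masses for the imaginary parts. Hence $Lu\in C(U)$. Finally, in the Fréchet case $|Lu(y)|\le1$ on a neighbourhood $W$ as above, which gives continuity. ∎

For a complex-linear local map $\Lambda:\mathcal A\to C(U)$ and $f\in\mathcal A$, define continuous functions on $U$ by
$$\Lambda_kf(y)=\Lambda\big((f-f(y))^k\big)(y)=\sum_{j=0}^k\binom kj(-f(y))^{k-j}\Lambda(f^j)(y).\tag{4}$$

**Lemma 7.** *We have $|\Lambda_kf|^{1/k}\to0$ uniformly on compact subsets of $U$. If $F(w)=\sum a_k(w-f(y))^k$ near $f(y)$, then $\Lambda(F\circ f)(y)=\sum a_k\Lambda_kf(y)$.*

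*Proof.* The assertions are local, so we may assume that $\mathcal A$ is of Fréchet type. Lemma 6, applied to $e^{\Lambda u}$, shows that each $u\mapsto\Lambda u(x)$ is continuous on each $\mathcal A_K$.

Take $h$ as in (3), with support in a compact neighbourhood $N\subset U$ of $y$. By the closed graph theorem, $F\mapsto F\circ h-F(0)$ is continuous from the holomorphic functions on $\{|w|<\varepsilon\}$ to $\mathcal A_N$, and $\Lambda:\mathcal A_N\to C(N)$ is continuous. For small $\varepsilon$ this gives the series formula.

The functions $(w/\varepsilon)^j$ are uniformly bounded on the disc, so $|\Lambda(h^j)|\le C\varepsilon^j$ on $N$. By (4), $|\Lambda_kf|=|\Lambda_kh|\le C(2\varepsilon)^k$ on a neighbourhood of $y$ independent of $k$. Since $\varepsilon$ is arbitrary, compactness finishes the proof. ∎

For $z\in\mathbb C\setminus\{0\}$ and $\varepsilon>0$, consider the germ at $y$
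$$\ell_z=\log z+\log\big(1+\varepsilon(f-f(y))/z\big),\qquad e^{\ell_z}=z+\varepsilon(f-f(y)),$$
where $|\operatorname{Im}\log z|\le\pi$. Lemma 7 gives
$$\Lambda\ell_z(y)=(\Lambda1)(y)\log z+G_\Lambda(\varepsilon/z),\qquad G_\Lambda(w)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\Lambda_kf(y)\,w^k,\tag{5}$$
and $G_\Lambda$ is entire. We use Liouville's theorem in this form: an entire function whose real part is at most $C|w|^\rho$ for large $|w|$ is a polynomial of degree at most $\rho$.

**Lemma 8.** *Let $\Phi:\mathcal A\to C(U)$ be any local map, and let $f\in\mathcal A$. For a dense set of $y\in U$, there is $\varepsilon>0$ such that $\Phi\big(z+\varepsilon(f-f(y))\big)(y)$ stays bounded as $z\to0$.*

*Proof.* Otherwise there are points $y_n$ where the conclusion fails, with disjoint compact neighbourhoods $N_n$ inside a compact set $K\subset U$. After cutting $f$ off away from $K$, we may assume that $\mathcal A$ is of Fréchet type.

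Take cutoffs $\phi_n$ at $y_n$ supported in $N_n$. Choose first $\varepsilon_n$ small and then a suitable small $z_n$, so that
$$u_n=\phi_n\cdot\big(z_n+\varepsilon_n(f-f(y_n))\big)\in W_n,\qquad|\Phi u_n(y_n)|\ge n.$$
Then the continuous function $\Phi(\sum u_n)$ is unbounded on $K$, a contradiction. ∎

## 4. The modulus

**Proposition 9.** *Let $S:\mathcal A\to C(X)$ be local and multiplicative, with $S1=1$. Write $S(e^u)=e^{Lu}$ as in Lemma 6. Then $L(i)=im$ with $m$ locally constant and integer-valued. Moreover $\operatorname{Re}Lu=p\operatorname{Re}u$, where $p=\operatorname{Re}L1\ge0$.*

*Proof.* The first claim follows from $e^{2\pi L(i)}=1$. The map $\Lambda u=\operatorname{Re}Lu-i\operatorname{Re}L(iu)$ is complex-linear and local. It satisfies $\operatorname{Re}\Lambda=\operatorname{Re}L$ and $\Lambda1=p$.

Fix $f$, and take $y,\varepsilon$ from Lemma 8 with $\Phi=S$. By (5),
$$\log|S(e^{\ell_z})(y)|=p(y)\log|z|+\operatorname{Re}G_\Lambda(\varepsilon/z)$$
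is bounded above as $z\to0$. So $\operatorname{Re}G_\Lambda(w)\le C\log|w|$ for large $|w|$. Since $G_\Lambda(0)=0$, this forces $G_\Lambda=0$, and then $p(y)\ge0$.

Thus $\Lambda f-pf=\Lambda_1f=0$ and $p\ge0$ on a dense set, hence everywhere. ∎

**Proof of (1) and of case (R).** In the complex case, take $S=T$. Every nonvanishing germ is an exponential and zeros are preserved, so $|Tf|=|f|^p$.

In the real case, take $Sf=T(|f|^2)$. For real $u$, the function $T(e^u)=S(e^{u/2})$ is a nonvanishing square, hence positive. So $T(e^u)=e^{pu}$ for a continuous $p\ge0$. Each germ of $T(-1)$ has square $1$ and differs from $1$, so $T(-1)=-1$. Hence $Tf=|f|^p\operatorname{sgn}f$.

In both cases the exponent $p'$ of $T^{-1}$ satisfies $pp'=1$, so $p>0$. For real $u\in\mathcal A$, (A3) gives $2pu=\log|T(e^u)|^2\in\mathcal B$. Taking $u=1$ gives $p\in\mathcal B$, so $1/p\in\mathcal B$, and therefore every real $u\in\mathcal A$ lies in $\mathcal B$. By symmetry, $\mathcal A=\mathcal B$. ∎

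## 5. The phase

We now prove (2) in the complex case, under (F) or (S). Write $T(e^u)=e^{Lu}$. Locally, $Lu$ is a branch of the logarithm of $T(e^u)$, so $Lu\in\mathcal A$. The map $L:\mathcal A\to\mathcal A$ is bijective, and its inverse is the map attached to $T^{-1}$. Put
$$Mu=\operatorname{Im}L(iu)+i\operatorname{Im}Lu .$$
Then $M:\mathcal A\to\mathcal A$ is complex-linear and local, with $\operatorname{Im}M=\operatorname{Im}L$. For $f\in\mathcal A$, write $c_k=M_kf\in\mathcal A$. Let $U=\{p<2\}$.

**Lemma 10.** *Let $V\subset U$ be open, and let $\delta:\mathcal A\to C(V)$ be a complex-linear derivation. Then on $V$,*
$$\delta c_k=-k\,c_{k-1}\,\delta f\qquad(k\ge2).\tag{6}$$

*Proof.* Every derivation has the form $\delta'+i\delta''$, where $\delta',\delta''$ are derivations taking real functions to real functions. So we may assume that $\delta$ has this property. Derivations are local by (A2), and Lemma 7 gives $\delta(e^g)=e^g\delta g$.

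Take $y,\varepsilon$ from Lemma 8 with $\Phi=\delta\circ T$. Then
$$|\delta T(e^{\ell_z})(y)|=|z|^{p(y)}\,|\delta L\ell_z(y)|\ \ge\ |z|^{p(y)}\,|\operatorname{Im}\delta M\ell_z(y)|,$$
and the left side is bounded as $z\to0$. By (5), $\operatorname{Im}G_{\delta M}(w)=O(|w|^{p(y)})$ as $w\to\infty$. Since $p(y)<2$, the function $G_{\delta M}$ is a polynomial of degree at most one.

So for $k\ge2$, $(\delta M)_kf$ vanishes on a dense subset of $V$, hence on $V$. Applying $\delta$ to (4) gives $\delta c_k=-kc_{k-1}\delta f+(\delta M)_kf$. This proves (6). ∎

We claim that $c_1=0$ on $U$ for every $f$. Equivalently, $Mf=(M1)f$ on $U$.

**Case (F).** Let $Z_N$ be the set of $y\in U$ such that $M(h_0\cdots h_N)(y)=0$ for all $h_0,\dots,h_N\in\mathfrak m_y$. Writing $h_j=f_j-f_j(y)$ and expanding shows that $Z_N$ is closed in $U$. By Lemma 6 and (F), these sets cover $U$.

Suppose $U\ne Z_0$. By Baire's theorem, some nonempty open $V\subset U\setminus Z_0$ lies in some $Z_N$. Take $N\ge1$ minimal for this $V$. By polarization, there is $f$ with $c_N\not\equiv0$ on $V$. Define
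$$\delta g(y)=M\big((g-g(y))(f-f(y))^{N-1}\big)(y),\qquad y\in V.$$
Since $V\subset Z_N$, this is a derivation $\mathcal A\to C(V)$. On $V$ we have $\delta f=c_N$ and $c_{N+1}=0$. Now (6) with $k=N+1$ gives $c_N^2=0$ on $V$, a contradiction.

**Case (S).** It suffices to treat real $f$. On the interior of $\{df=0\}$ we have $c_1=0$ by locality. By continuity, it remains to consider points $y\in U$ with $df(y)\ne0$.

Suppose $c_1(y)\ne0$. Choose a chart in $U$ around $y$ on which $\partial_1f\ne0$. Parametrize a short $x_1$-segment through $y$ by $s=f$, so that $s$ ranges over a compact interval of length $d>0$. For a suitable constant $\omega$ and a short enough segment, the functions $b_k(s)=\operatorname{Re}(\omega c_k)$ satisfy $b_1\ge1$.

By (6) with $\delta=\partial_1$, we have $b_k'=-kb_{k-1}$ for $k\ge2$. Hence $b_{k+1}^{(k)}=(-1)^k(k+1)!\,b_1$. Taking the $k$-th finite difference with step $d/k$ gives
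$$2^k\sup|b_{k+1}|\ge(d/k)^k(k+1)!\ge(d/e)^k .$$
This contradicts Lemma 7, and the claim is proved.

**End of the proof of Theorem 1.** By the claim and Proposition 9, $Lu(y)$ depends only on $u(y)$ when $p(y)<2$.

If $p(y)\ge2$, apply this to $T^{-1}$, whose exponent is $1/p$. We get $L^{-1}u(y)=R(u(y))$ for a real-linear $R:\mathbb C\to\mathbb C$. Since $L^{-1}$ is onto, $R$ is onto and hence invertible. So $Lu(y)=R^{-1}(u(y))$.

Therefore, with $t=\operatorname{Im}L1\in\mathcal A$,
$$Lu=(p+it)\operatorname{Re}u+im\operatorname{Im}u\quad\text{on }X.$$
If $L^{-1}(i)=im'$, then $mm'=1$, so $m=\pm1$. This is (2). ∎

## 6. Proof of Theorem 2

### Part (a)

Put $q=p-1+it\in C^1(X)$, so that $Th=h|h|^q$ for real $h$. By (A2), for a dense set of $y$ there is a real $h\in\mathcal A$ with $h(y)=0$ and $dh(y)\neq0$.

Choose a $C^1$ curve $\gamma$ with $\gamma(0)=y$ and $h(\gamma(s))=s$. Then
$$Th(\gamma(s))/s=s^{q(\gamma(s))}=s^{q(y)}(1+o(1))$$
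has a finite limit as $s\downarrow0$. So $q(y)=0$ or $p(y)>1$. The same argument for $T^{-1}$ gives $1/p(y)\ge1$. Hence $q(y)=0$, and $q\equiv0$ by continuity. ∎

### A norm estimate

Now let $\mathcal A=E_{\rm loc}$. For compact $K$, the restriction algebra $E|_K=\mathcal A|_K$ is a unital Banach algebra with spectrum $K$ under the quotient norm $\|\cdot\|_K$.

**Lemma 11.** *Let $S:\mathcal A\to\mathcal A$ satisfy $S0=0$, and let $Sf(x)$ depend only on $x$ and $f(x)$. Suppose $S(\lambda f)=\lambda^aSf$ for $\lambda>0$, where $a\in\mathcal A$. Let $\theta>0$, and suppose $\operatorname{Re}a<\theta$ on a nonempty open set $U$. Then there are a compact $K\subset U$ with nonempty interior and a constant $C$ such that*
$$\|Sf\|_Z\le C(1+\|f\|_Z)^\theta\qquad\text{for all }f\in\mathcal A\text{ and all compact }Z\subset K .$$

*Proof.* Choose cutoffs $\phi_n$ with disjoint supports inside one compact subset of $U$, such that $\phi_n=1$ on a compact set $K_n$ with nonempty interior.

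For some $n$, the quantity $\|Sg\|_{K_n}$ is bounded on a ball $\|g\|\le\varepsilon$ of $E$. Otherwise choose $g_n\in E$ with $\|\phi_ng_n\|\le2^{-n}$ and $\|Sg_n\|_{K_n}\ge n$, and put $g=\sum\phi_ng_n$. Then $Sg\in\mathcal A_c\subset E$, yet $\|Sg\|\ge n$ for all $n$.

Take $K=K_n$ for such an $n$. The spectral radius of $e^a$ in $E|_K$ is less than $e^\theta$, so
$$\|\lambda^a\|_K\le C\lambda^\theta\qquad(\lambda\ge1).\tag{7}$$
Writing $Sg=\lambda^aS(g/\lambda)$ with $\lambda=\max(1,\|g\|/\varepsilon)$ gives $\|Sg\|_K\le C(1+\|g\|)^\theta$. Now take the infimum over $g\in E$ with $g=f$ on $Z$. ∎

### Part (b)

Suppose $p\not\equiv1$. Passing to $T^{-1}$ if necessary, we find a positive integer $k$ and a nonempty open set on which $2p^k<1/2$. The map $Sf=|f|^{2p^k}$ sends $\mathcal A$ into itself: it is $|T^kf|^2$ in the complex case and $T^k(|f|^2)$ in the real case. Take $K$ from Lemma 11 with $\theta=1/2$.

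The rest follows Katznelson's bounded idempotent method [Ka]. Let $Z_0,Z_1\subset K$ be disjoint compact sets, and put $Z=Z_0\cup Z_1$. Let $\phi$ be a cutoff equal to $0$ on $Z_0$ and $1$ on $Z_1$. Since $S\phi=\phi$ on $Z$,
$$\|\phi\|_Z\le C(1+\|\phi\|_Z)^{1/2}.$$
So some $g\in E$ equals $0$ on $Z_0$ and $1$ on $Z_1$ and has $\|g\|\le C_1$, where $C_1$ does not depend on $Z_0,Z_1$.

Let $\mu$ be a complex measure on $K$ and $D\subset K$ a Borel set. Approximating $D$ and $K\setminus D$ from inside by compact sets gives $|\mu(D)|\le C_1\|\mu\|_{E^*}$. Hence $|\mu|(K)\le4C_1\|\mu\|_{E^*}$.

Thus the adjoint of the restriction map $E\to C(K)$ is bounded below, so the restriction map is onto. Every member of $C_c(\operatorname{int}K)$ therefore belongs locally to $E$, hence to $E$. ∎

### Part (c)

By (b) we may assume $p\equiv1$. Then we are in the complex case and $t\not\equiv0$. Apply Lemma 11 with $S=T$, $a=1+it$, $\theta=2$ and $U=\{t\ne0\}$, and let $K$ be the resulting set.

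For real $\beta$ and $v$, put
$$g_\beta(v)=v|v|^{i\beta},\qquad w_\beta=\Delta^4g_\beta,\qquad\text{where }\Delta g(v)=g(v+\pi)-g(v).$$
Then $w_\beta\in L^1(\mathbb R)$. The distributional Fourier transform of $g_\beta$ equals $-2\Gamma(2+i\beta)\sinh(\pi\beta/2)\,\xi^{-2-i\beta}$ on $\xi>0$. Therefore
$$\kappa(\beta):=\int w_\beta(v)e^{-iv}\,dv=-32\,\Gamma(2+i\beta)\sinh(\pi\beta/2)\ne0\qquad(\beta\neq0).$$

Fix a real $u\in E$, and put $R=1+\|u\|_K$. For $s\in\mathbb R$, define a function on $K$ by $P_s(x)=w_{t(x)}(u(x)+s)$. It is a fixed linear combination of the functions $T(u+s+j\pi)$, $0\le j\le4$. Hence
$$\|P_s\|_K\le C(R+|s|)^2.$$

For $|s|\ge2R+4\pi$, the function $P_s$ is $\pi^4$ times a weighted average, over $\sigma\in[s,s+4\pi]$, of the fourth derivatives
$$\pm a(a-1)(a-2)(a-3)\,|\sigma|^{a-4}\exp\big((a-4)\log(1+u/\sigma)\big).$$
Here $\|u/\sigma\|_K\le1/2$, so (7) gives $\|P_s\|_K\le C|s|^{-2}$.

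The map $s\mapsto P_s$ is strongly measurable. Indeed, its point values are continuous, and countably many point evaluations separate the separable Banach space $E|_K$, so they generate its Borel sets. The Bochner integral
$$\int P_se^{-is}\,ds=\kappa(t)\,e^{iu}$$
therefore exists in $E|_K$ and has norm at most $CR^3$.

Taking $u=0$ shows that $\kappa(t)\in E|_K$. It has no zeros on $K$, so it is invertible. Thus
$$\|e^{iu}\|_K\le C(1+\|u\|_K)^3\qquad\text{for all real }u\in E.$$
For $F\in C_c^\infty(\mathbb R)$, the integral $F\circ u=\frac1{2\pi}\int\hat F(\xi)e^{i\xi u}\,d\xi$ then converges in $E|_K$. ∎

## 7. Proofs of the corollaries

### Corollary 3

By Eymard [E], $A(G)$ is a regular Banach function algebra on $G$, and every continuous functional supported at one point is a multiple of evaluation there. So (F) holds. Also, $A(G)$ is separable.

Suppose there is a nonstandard multiplicative bijection. Fix a nonzero $F\in C_c^\infty((0,1))$. By Theorem 2(c) and translation invariance, $F\circ u$ belongs locally to $A(G)$ for every real $u\in A(G)$. It has compact support, so $F\circ u\in A(G)$.

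The group $G$ has a nondiscrete closed abelian subgroup $G_1$. If the identity component is nontrivial, take the closure of a nontrivial one-parameter subgroup. Otherwise $G$ has an infinite compact open subgroup. Every infinite compact group has an infinite abelian subgroup [Z], and we take its closure.

By Herz's restriction theorem [H], $A(G)|_{G_1}=A(G_1)$. So $F$ operates on the real functions in $A(G_1)$. But a function on $[-1,1]$ that operates on the Fourier algebra of a nondiscrete locally compact abelian group is real-analytic (Helson, Kahane, Katznelson and Rudin [HKKR]; see [R, Ch. 6]). This is a contradiction.

For the second assertion, $T\mathcal F^{-1}$ is standard and $\mathbb R^n$ is connected. So, up to conjugation, $T\mathcal F^{-1}$ is an algebra automorphism $g\mapsto g\circ\tau$ of $A(\mathbb R^n)$. By the Beurling–Helson theorem ([BH]; see [R, Ch. 4]), every such $\tau$ is affine. ∎

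### Corollary 4

The space $E=W^{s,r}(\mathbb R^n)$ is a regular Banach function algebra on $\mathbb R^n$ in which $C_c^\infty$ is dense. A continuous functional supported at $y$ is a distribution of some finite order $N$ supported at $y$. By density and continuity of multiplication, it annihilates $\mathfrak m_y^{N+1}$. So (F) holds.

Members of $E$ are Hölder continuous, so $E$ contains no $C_c(U)$. Theorems 1 and 2(b) give the first two assertions.

**The case $s\ge1+1/r$.** Fix $b\in\mathbb R$. After the identification and extension of Section 2,
$$T(x_1-b)=(x_1-b)|x_1-b|^{it(x)}\in W^{1+1/r,r}_{\rm loc}.$$
By the standard slicing property of these spaces, for almost every $x'\in\mathbb R^{n-1}$ the function $\gamma(v)=v^{1+it(b+v,x')}$ is absolutely continuous on $[0,1]$, and
$$I(\varepsilon):=\int_0^\varepsilon\!\!\int_0^\varepsilon\frac{|\gamma'(v)-\gamma'(w)|^r}{|v-w|^2}\,dv\,dw$$
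is finite for $\varepsilon=1$. Hence $I(\varepsilon)\to0$ as $\varepsilon\to0$. For $0<\lambda<1$, Jensen's inequality gives
$$\Big|\frac{\gamma(\varepsilon)}\varepsilon-\frac{\gamma(\lambda\varepsilon)}{\lambda\varepsilon}\Big|^r\le\frac{I(\varepsilon)}\lambda\longrightarrow0 .$$
Since $t$ is locally Hölder, $\gamma(\varepsilon)/\varepsilon=\varepsilon^{it(b,x')}(1+o(1))$. So $\lambda^{it(b,x')}=1$ for all $\lambda\in(0,1)$, that is, $t(b,x')=0$. By continuity, $t\equiv0$.

**The case $s<1+1/r$.** We show that the spiral map $\Sigma(z)=z|z|^{i}$ operates on $E$. Its inverse $z\mapsto\overline{\Sigma(\bar z)}$ then operates too. So $f\mapsto f|f|^i$ is a multiplicative bijection that is not real-linear.

For $s\le1$, it suffices that $\Sigma$ is Lipschitz and $\Sigma(0)=0$. For $1<s<1+1/r$, we use the following theorem of Bourdaud and Kateb ([BK]; see also [BS]). If $g$ is Lipschitz on $\mathbb R$, $g(0)=0$, and
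$$\sup_{\eta>0}\ \frac1\eta\int_{\mathbb R}\sup_{|h|\le\eta}|g'(v+h)-g'(v)|^r\,dv<\infty,$$
then $u\mapsto g\circ u$ maps bounded sets of real functions in $B^s_{r,r}(\mathbb R^n)=W^{s,r}(\mathbb R^n)$ to bounded sets.

This applies to the real and imaginary parts of $g(v)=v|v|^i$, because the inner supremum is at most $C\min(1,\eta/|v|)^r$ and $r>1$. Moreover,
$$\int_0^{2\pi}e^{i\theta}g\big(\operatorname{Re}(e^{-i\theta}z)\big)\,d\theta=c\,\Sigma(z),\qquad c=\int_0^{2\pi}|\cos\theta|^{2+i}\,d\theta=2\sqrt\pi\,\frac{\Gamma(\frac{3+i}2)}{\Gamma(2+\frac i2)}\ne0 .$$
Substitute $z=f(x)$ with $f\in E$. The Riemann sums are bounded in $E$ and converge in $L^r$. Since $E$ is reflexive, $\Sigma\circ f\in E$. ∎

### Corollary 5

The algebra $\operatorname{Lip}(X,\mathbb C)$ is a regular Banach function algebra on $X$. Let $h_1,h_2\in\mathfrak m_y$, and put $\phi_\varepsilon=\min\big(1,(2-d(\cdot,y)/\varepsilon)_+\big)$. Then $\|\phi_\varepsilon h_1h_2\|_{\rm Lip}=O(\varepsilon)$, so (F) holds.

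The function $d(\cdot,y)^{1/2}$ is not Lipschitz near $y$, so the algebra contains no $C_c(U)$. Hence (2) holds with $p\equiv1$. By (1) and the closed graph theorem, composition with $\tau$ and with $\tau^{-1}$ are bounded operators. Testing them on distance functions shows that $\tau$ is bi-Lipschitz.

Conversely, $(z,\beta)\mapsto z|z|^{i\beta}$ is Lipschitz on bounded subsets of $\mathbb C\times\mathbb R$. So for any real Lipschitz $t$, the map $f\mapsto f|f|^{it}$ is a multiplicative bijection, with inverse $f\mapsto f|f|^{-it}$. Composing with standard maps gives all the maps in the statement. ∎
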